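\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Hamiltonian stability in $\CP^n$]{Hamiltonian stability of minimal Lagrangian submanifolds in $\CP^n$ with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C42, 53D12}

\begin{abstract}
We apply symplectic reduction and the Hsiang--Lawson metric to the Hamiltonian stability problem in $\CP^n$. For every $n\ge4$ we construct an embedded minimal Lagrangian submanifold which is Hamiltonian unstable, answering a question of Ohnita. We also show that a Hamiltonian stable minimal Lagrangian submanifold need not minimize volume in its Hamiltonian isotopy class ($n\ge6$), and need not be homogeneous ($n\ge3$).
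\end{abstract}

\maketitle

\section{Introduction}

Let $\CP^n$ carry the Fubini--Study metric of holomorphic sectional curvature $4$. Put $N=n+1$, so that the Einstein constant is $\kappa=2N$. Our Lagrangian submanifolds are closed, connected and \emph{embedded}. A minimal Lagrangian submanifold $L$ is called \emph{Hamiltonian stable}, or $H$-stable, if the second variation of its volume is nonnegative in every direction $J\nabla u$, $u\in C^\infty(L)$. It is \emph{Hamiltonian volume minimizing} if $\Vol(\psi L)\ge\Vol(L)$ for every Hamiltonian diffeomorphism $\psi$. We take the Laplacian $\Delta$ to be nonnegative.

\begin{proposition}[\cite{O1}]
The second variation of the volume of a minimal Lagrangian submanifold $L\subset\CP^n$ along $J\nabla u$ is
\begin{equation}
\int_L\big((\Delta u)^2-\kappa|\nabla u|^2\big).
\end{equation}
Hence $L$ is $H$-stable if and only if its first eigenvalue satisfies $\lambda_1(L)\ge\kappa$.
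\end{proposition}

The number of eigenvalues of $L$ in $(0,\kappa)$ is its Hamiltonian index $\ind(L)$. We call $L$ \emph{strictly} $H$-stable if it is $H$-stable and (1) vanishes only on variations induced by $PU(N)$.

Oh \cite{O1} showed that $\RP^n$ and the Clifford torus are $H$-stable. Kleiner and Oh proved that $\RP^n$ is Hamiltonian volume minimizing, and Oh conjectured the same for the Clifford torus (\cite{O1,O2}). Amarzaya and Ohnita \cite{AO} proved the stability of the irreducible examples with parallel second fundamental form. Bedulli and Gori \cite{BG} found a stable homogeneous example which is not parallel. These results lead to three questions about a minimal Lagrangian submanifold $L\subset\CP^n$.
\begin{enumerate}
\item[(Q1)] Does embeddedness force $L$ to be $H$-stable?
\item[(Q2)] If $L$ is strictly $H$-stable, is it Hamiltonian volume minimizing?
\item[(Q3)] If $L$ is $H$-stable, is it homogeneous?
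\end{enumerate}
Question (Q1) is due to Ohnita (see the survey \cite{MO2}). It asks whether $\lambda_1(L)=\kappa$, and is the Lagrangian counterpart of Yau's conjecture on the first eigenvalue of embedded minimal hypersurfaces of spheres. The answer is yes for tori in $\CP^2$, by the uniqueness theorem of Luo, Ma and Yin \cite{LMY}. The analogous statement in complex quadrics is false \cite{MO1}. Question (Q2) is the natural general form of Oh's conjecture. Iriyeh and Ono \cite{IO} showed that most Lagrangian torus orbits in $\CP^n$, $n\ge3$, are not Hamiltonian volume minimizing, but those tori are not minimal. For positive results in other spaces see \cite{IOS,IST}. As for (Q3), all the $H$-stable minimal Lagrangian submanifolds of $\CP^n$ that we know from the literature are homogeneous.

In this paper we answer all three questions in the negative. The method is that of Dong \cite{D}. An invariant Lagrangian submanifold lies in a level set of the moment map, invariant Hamiltonian deformations keep it there, and its volume is computed in the symplectic quotient by the metric of Hsiang and Lawson \cite{HsLa}. In \cite{D} this is used to find critical points. We use it to compute second variations, and to compare volumes far from a critical point. For every $n\ge4$ we obtain an $H$-unstable embedded minimal Lagrangian submanifold (Theorem 3.1 and Corollary 3.2). For every $n\ge6$ we obtain a strictly $H$-stable one which is not Hamiltonian volume minimizing (Theorem 4.2). In high dimensions its volume can even be reduced by an arbitrarily large factor (Theorem 4.3). For every $n\ge3$ we obtain an $H$-stable one which is not homogeneous (Theorem 5.1).

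The underlying minimal submanifolds belong to known families. The curves of Section 3 were studied by Castro, Li and Urbano \cite{CLU} and by Haskins and Kapouleas \cite{HK}; see \cite{LZ} for recent generalizations. The other examples are of the type introduced by Mironov \cite{Mi}. Our contribution is the determination of their stability and the construction of competitors. We do not decide Oh's conjecture for the Clifford torus itself, nor the three questions in dimensions below those stated.

\section{Symmetry Reduction}

We represent points of $\CP^n$ by unit vectors $z\in\C^N$. For a trace-free Hermitian matrix $A$ put $f_A([z])=\langle Az,z\rangle$. These functions are the Hamiltonians of the action of $PU(N)$. The following fact is well known (cf.\ \cite{On}).

\begin{lemma}
On a minimal Lagrangian submanifold $L\subset\CP^n$ we have $\Delta f_A=\kappa f_A$.
\end{lemma}

\begin{proof}
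On $\CP^n$ the function $f_A$ is an eigenfunction with eigenvalue $2\kappa$, and its Hessian is $J$-invariant. The trace of the Hessian on a Lagrangian plane is therefore half of its full trace. Since $L$ is minimal, this trace is $-\Delta(f_A|_L)$.
\end{proof}

Thus $L$ is strictly $H$-stable exactly when $\lambda_1(L)=\kappa$ and every $\kappa$-eigenfunction is the restriction of some $f_A$.

Write $N=p_0+\dots+p_r$ with $r\ge1$ and $p_i\ge1$. Let $G=O(p_0)\times\dots\times O(p_r)$ act on $\CP^n$ by block diagonal matrices. The zero level of its moment map consists of the points $[\zeta_0x_0:\dots:\zeta_rx_r]$ with $\zeta_i\in\C$ and $x_i\in S^{p_i-1}\subset\R^{p_i}$. The part where all $\zeta_i\ne0$ is parametrized by
\begin{equation}
\Phi(t,\varphi,x)=[\sqrt{t_0}\,x_0:\sqrt{t_1}\,e^{i\varphi_1}x_1:\dots:\sqrt{t_r}\,e^{i\varphi_r}x_r],
\end{equation}
where $t_i>0$ and $\sum_{i=0}^rt_i=1$. Two parameters give the same point if and only if they differ by a composition of the maps $x\mapsto-x$ and $(\varphi_i,x_i)\mapsto(\varphi_i+\pi,-x_i)$. So the symplectic quotient $\Sigma$ of this part is the product of the open simplex with the torus $(\R/\pi\Z)^r$.

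Let $g_i$ be the unit metric of $S^{p_i-1}$. A direct computation gives
\begin{equation}
\Phi^*\omega=\frac12\sum_{i=1}^rdt_i\wedge d\varphi_i,\qquad
\Phi^*g=\widetilde g+\sum_{i=0}^rt_ig_i,
\end{equation}
where
\begin{equation}
\widetilde g=\sum_{i=0}^r\frac{dt_i^2}{4t_i}+\sum_{i=1}^rt_i\,d\varphi_i^2-\Big(\sum_{i=1}^rt_i\,d\varphi_i\Big)^2 .
\end{equation}
The orbit over $(t,\varphi)$ has volume $c_GV$, with
\[
V=\prod_{i=0}^rt_i^{(p_i-1)/2},\qquad c_G=\frac12\prod_{i=0}^r\Vol(S^{p_i-1}).
\]
The Hsiang--Lawson metric on $\Sigma$ is $g_{HL}=V^{2/r}\widetilde g$.

Let $F$ be a smooth function on $(\R/\pi\Z)^r$, and suppose that
\begin{equation}
t_i=\frac{p_i}{N}+\frac{\partial F}{\partial\varphi_i}\qquad(1\le i\le r)
\end{equation}
defines a graph $\Gamma_F$ contained in $\Sigma$. Let $L_F\subset\CP^n$ be its inverse image. For $F=0$ we write $L(p_0,\dots,p_r)$. In particular $L(1,\dots,1)$ is the Clifford torus.

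\begin{lemma}
$L_F$ is a closed connected embedded Lagrangian submanifold, Hamiltonian isotopic to $L(p_0,\dots,p_r)$, and $\Vol(L_F)=c_G\Vol(\Gamma_F,g_{HL})$.
\end{lemma}

\begin{proof}
All assertions except the isotopy follow from (3) and the description of the fibres of $\Phi$. Since the simplex is convex, $\Gamma_{aF}\subset\Sigma$ for $0\le a\le1$. So $L_{aF}$ is an isotopy of Lagrangian embeddings. By (3), the contraction of its velocity with $\omega$ is the exact form $\frac12dF$. An exact isotopy of a closed embedded Lagrangian submanifold is induced by a Hamiltonian isotopy of the ambient manifold.
\end{proof}

\begin{lemma}
Let $r=1$ and $p_0,p_1\ge2$. Then $L_F$ is minimal if and only if the curve $\Gamma_F$ is a geodesic of $g_{HL}$.
\end{lemma}

\begin{proof}
Let $H$ be the mean curvature vector. The tangent field $JH$ is $G$-invariant. The isotropy group of a point of $L_F$ contains an element acting as $-1$ on the tangent space of the orbit. So $JH$ is orthogonal to the orbit, that is, tangent to the complex line $\{[\zeta_0x_0:\zeta_1x_1]\}$. Then $H$ is tangent to this line too, and is the lift of a normal field along $\Gamma_F$. The first variation formula and Lemma 2.2 give the result.
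\end{proof}

\begin{proposition}
The submanifold $L(p_0,\dots,p_r)$ is minimal. Let $p,q$ be the two largest of the numbers $p_0,\dots,p_r$, and put $\sigma=1/p+1/q$. Then
\begin{equation}
\lambda_1=\kappa\min\{1,2\sigma\}.
\end{equation}
If $\sigma>1/2$, the submanifold is strictly $H$-stable.
\end{proposition}

\begin{proof}
The inverse image under the Hopf map is the Riemannian product of the submanifolds
\[
\{\sqrt{p_i/N}\,e^{i\varphi}x:\ \varphi\in\R,\ x\in S^{p_i-1}\}\cong(S^1\times S^{p_i-1})/\Z_2
\]
of $\C^{p_i}$. It has dimension $N$, and its coordinate functions are eigenfunctions with eigenvalue $N$. By Takahashi's theorem \cite{T} it is minimal in $S^{2N-1}$. Hence its projection is minimal.

The eigenfunctions of the projection are the Hopf invariant eigenfunctions of this product. They are spanned by the functions $\prod_ie^{i\ell_i\varphi_i}Y_i(x_i)$, where $Y_i$ is a spherical harmonic of degree $d_i$, $\ell_i\equiv d_i\pmod2$ and $\sum\ell_i=0$. (If $p_i=1$, then $d_i\in\{0,1\}$.) The eigenvalue is
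\[
N\sum_{i=0}^re_i,\qquad e_i=\frac{\ell_i^2+d_i(d_i+p_i-2)}{p_i}.
\]
If $d_i$ is odd, then $e_i\ge1$, with equality only for $d_i=|\ell_i|=1$. The number of odd $d_i$ is even. If $d_i$ is even and positive, then $e_i\ge2$, with equality only for $d_i=2$, $\ell_i=0$. Hence the eigenvalue is at least $\kappa$ whenever some $d_i\ne0$. Equality does occur, and then the eigenfunction is a complex linear combination of functions $f_A$.

If all $d_i=0$, then $\ell_i=2m_i$ with $m_i\in\Z$ and $\sum m_i=0$. A nonzero $m$ has at least two nonzero entries. So the least positive eigenvalue of this kind is $4N\sigma=2\sigma\kappa$.
\end{proof}

\begin{remark}
Formula (6) already answers (Q1) for $n\ge8$. For instance, on $L(4,5)\subset\CP^8$ the function $\cos2\varphi_1$ has eigenvalue $81/5<18=\kappa$. These submanifolds have parallel second fundamental form. So the stability theorem of \cite{AO} does not extend from the irreducible parallel examples to all parallel ones, although it is sometimes quoted in that generality.
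\end{remark}

\section{Hamiltonian unstable minimal Lagrangian submanifolds in $\CP^n$}

\subsection{$O(p)\times O(q)$-invariant minimal Lagrangian submanifolds}

Take $r=1$, $p_1=p\ge2$ and $p_0=q\ge2$, and put $\sigma=1/p+1/q$. We write $t=t_1$, $\varphi=\varphi_1$, and $L(p,q)$ for the submanifold $t\equiv p/N$. With
\[
\tau=\frac12\log\frac{t}{1-t},\qquad f=t^{p/2}(1-t)^{q/2},
\]
the Hsiang--Lawson metric becomes
\begin{equation}
g_{HL}=f^2(d\tau^2+d\varphi^2),\qquad\tau\in\R,\quad\varphi\in\R/\pi\Z .
\end{equation}
We have $d(\log f)/d\tau=p-Nt$. So $f$ has a single critical point, a nondegenerate maximum $f_0$ at $t=p/N$, and $f\to0$ at both ends.

Denote $d/d\varphi$ by a dot. A graph $\tau=\tau(\varphi)$ is a geodesic if and only if
\begin{equation}
\frac{d}{d\varphi}\arctan\dot\tau=p-Nt .
\end{equation}
This equation has the first integral $f/\sqrt{1+\dot\tau^2}=c$. For $0<c<f_0$ the solution oscillates between the two roots of $f=c$. Its least period is
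\begin{equation}
T(c)=2\int_{\{f>c\}}\frac{d\tau}{\sqrt{f^2/c^2-1}},
\end{equation}
which is continuous in $c$. We need the two limits of $T$. They are known (cf.\ \cite{HK}), and we include the computation.

The linearization of (8) at the constant solution is $\ddot v=-(2/\sigma)v$. Hence
\begin{equation}
\lim_{c\to f_0}T(c)=\pi\sqrt{2\sigma}.
\end{equation}
For the other limit fix a small $\delta>0$. The interval $\{f\ge\delta\}$ contributes $O(c)$ to (9). On each of the two remaining intervals substitute $f=c\sec\beta$. The integrand becomes $d\beta/|p-Nt|$, with $0<\beta<\arccos(c/\delta)$. As $\delta\to0$, the function $|p-Nt|$ tends uniformly to $p$ on one interval and to $q$ on the other. Letting first $c\to0$ and then $\delta\to0$, we get
\begin{equation}
\lim_{c\to0}T(c)=\pi\sigma .
\end{equation}

Now let $j$ be a positive integer such that
\begin{equation}
\sigma<\frac1j<\sqrt{2\sigma}.
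\end{equation}
By (10) and (11) there is a value of $c$ with $T(c)=\pi/j$. The corresponding geodesic $\gamma_j$ is a graph over $\R/\pi\Z$, and $t$ has exactly $j$ maxima and $j$ minima on it. Integrating (8) shows that $t$ has mean value $p/N$ with respect to $d\varphi$. So $\gamma_j$ is of the form (5). By Lemmas 2.2 and 2.3, its inverse image $L_j$ is an embedded minimal Lagrangian submanifold, Hamiltonian isotopic to $L(p,q)$.

\subsection{The Hamiltonian index}

Let a prime denote differentiation with respect to $\widetilde g$-arclength on $\gamma_j$. By (3), the eigenfunctions of $L_j$ are spanned by products $u\,Y(x_1)\,Z(x_0)$. Here $Y$ and $Z$ are spherical harmonics of degrees $d$ and $e$, with $d+e$ even. The function $u$ on $\gamma_j$ is periodic if $d$ is even, and antiperiodic if $d$ is odd. It is an eigenfunction of
\begin{equation}
u\longmapsto-\frac1V(Vu')'+\Big(\frac{d(d+p-2)}{t}+\frac{e(e+q-2)}{1-t}\Big)u .
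\end{equation}
We use the Sturm oscillation theorem for periodic and antiperiodic problems (\cite[Ch.~8]{CL}).

First let $(d,e)\ne(0,0)$. By Lemma 2.1, the following functions are eigenfunctions of (13) with eigenvalue $\kappa$:
\[
\begin{array}{ll}
t & \text{for }(d,e)=(2,0),\\
1-t & \text{for }(d,e)=(0,2),\\
\sqrt{t(1-t)}\cos\varphi,\ \ \sqrt{t(1-t)}\sin\varphi\quad & \text{for }(d,e)=(1,1).
\end{array}
\]
The first two are positive. The last two are independent and have one zero in each period. So $\kappa$ is the lowest eigenvalue in all three cases. For any other pair $(d,e)\neq(0,0)$, the potential in (13) is at least that of one of these three pairs with the same parity. Hence only invariant functions contribute to the index.

Now let $(d,e)=(0,0)$, and denote the eigenvalues by $0=\mu_0<\mu_1\le\mu_2<\cdots$. By Lemma 2.1,
\begin{equation}
t''+(\log V)'t'=-\kappa\,(t-p/N).
\end{equation}
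The function $t-p/N$ has $2j$ zeros. So $\kappa$ equals $\mu_{2j-1}$ or $\mu_{2j}$. We claim that $\mu_{2j-1}<\kappa$.

Put $w=t'$, and let $I$ be one of the $2j$ arcs between consecutive zeros of $w$. Differentiate (14), multiply by $Vw$ and integrate over $I$. This gives
\[
\int_IV(w'^2-\kappa w^2)=\int_IV(\log V)''w^2 .
\]
Regard $V$ and $l=\log V$ as functions of $t$. Then $(\log V)''=l_{tt}w^2+l_tw'$. Moreover
\[
\int_IVl_t\,w'w^2=\frac13\int_IV_t\,(w^3)'=-\frac13\int_IV(l_{tt}+l_t^2)\,w^4 .
\]
Therefore
\begin{equation}
\int_IV(w'^2-\kappa w^2)=\frac13\int_IV\,(2l_{tt}-l_t^2)\,w^4<0,
\end{equation}
because $l=\frac{p-1}2\log t+\frac{q-1}2\log(1-t)$ is strictly concave.

Extend the restrictions of $w$ to the $2j$ arcs by zero. We obtain $2j$ Lipschitz functions, supported on arcs with disjoint interiors. By (15), the Rayleigh quotient is less than $\kappa$ on their span. The min-max principle gives $\mu_{2j-1}<\kappa$, and so $\mu_{2j}=\kappa$. This establishes the following result.

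\begin{theorem}
Let $p,q\ge2$ and $n=p+q-1$. For every integer $j$ satisfying \textup{(12)} there is an embedded minimal Lagrangian submanifold $L_j\subset\CP^n$, Hamiltonian isotopic to $L(p,q)$, with $\ind(L_j)=2j-1$.
\end{theorem}

\begin{corollary}\leavevmode
\begin{enumerate}
\item[(i)] For every $n\ge4$, $\CP^n$ contains an embedded minimal Lagrangian submanifold which is not $H$-stable.
\item[(ii)] The Hamiltonian isotopy class of $L(p,p)\subset\CP^{2p-1}$ contains pairwise noncongruent embedded minimal Lagrangian submanifolds, one for each integer in $(\sqrt p/2,\,p/2)$.
\item[(iii)] There is no constant $a>0$, independent of $n$, such that $\lambda_1\ge a\kappa$ for all embedded minimal Lagrangian submanifolds of $\CP^n$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i) take $p=2$ and $q=n-1\ge3$. Then $1/2<\sigma<1$, so $j=1$ satisfies (12). For (ii) we have $\sigma=2/p$, and the submanifolds $L_j$ are distinguished by their indices. For (iii), formula (6) gives $\lambda_1(L(p,p))=16$ when $p\ge4$, whereas $\kappa=4p$.
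\end{proof}

\section{Hamiltonian stable submanifolds which do not minimize volume}

\subsection{The case of two factors}

We keep the notation of Section 3.1. The closure of the inverse image of the meridian $\varphi=0$ is $\RP^n$. In the metric (7), the meridian has length
\[
m=\int_\R f\,d\tau=\frac12B\Big(\frac p2,\frac q2\Big),
\]
where $B$ is the Beta function. The circle $t=p/N$ has length $\pi f_0$. Hence $\Vol(\RP^n)=c_Gm$, and
\begin{equation}
R(p,q):=\frac{\Vol(L(p,q))}{\Vol(\RP^n)}
=\frac{2\pi\,(p/N)^{p/2}(q/N)^{q/2}}{B(p/2,q/2)} .
\end{equation}

We deform the circle so that it runs close to the two ends of $\Sigma$, where the orbits collapse, and crosses between them twice. For $\nu>0$ consider the graph
\[
\Gamma_\nu:\qquad\tau=\nu(\cos2\varphi-a_\nu).
\]
The mean value of $t$ on such a graph varies continuously from $1$ to $0$ as $a_\nu$ runs through $\R$. Choose $a_\nu$ so that this mean value is $p/N$. Then $\Gamma_\nu$ is of the form (5). Since $\tau$ has one maximum and one minimum on $\Gamma_\nu$,
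\[
\operatorname{Length}(\Gamma_\nu)\le\int_0^\pi f\,d\varphi+\int_0^\pi f\,|\dot\tau|\,d\varphi\le\int_0^\pi f\,d\varphi+2m .
\]
The set where $|\cos2\varphi-a_\nu|\le\nu^{-1/2}$ has measure tending to $0$ as $\nu\to\infty$, whatever the values $a_\nu$. Outside it $|\tau|\ge\sqrt\nu$, so $f\to0$ uniformly there. Thus $\int_0^\pi f\,d\varphi\to0$. By Lemma 2.2 we obtain

\begin{proposition}
For all $p,q\ge2$, the infimum of the volume in the Hamiltonian isotopy class of $L(p,q)$ is at most $2\Vol(\RP^n)$.
\end{proposition}

It remains to find pairs with $\sigma>1/2$ and $R(p,q)>2$. From (16),
\[
R(3,4)=\frac{360\pi\sqrt3}{343\sqrt7}>2.15,\qquad
R(3,5)=\frac{75\sqrt{15}}{128}>2.26,
\]
and the corresponding values of $\sigma$ are $7/12$ and $8/15$. For $p=2$ we always have $\sigma>1/2$, and
\[
R(2,N-2)=2\pi\Big(1-\frac2N\Big)^{N/2}.
\]
This increases with $N$. It exceeds $2$ at $N=9$, since $\pi^2\,7^9>9^9$. Together with Propositions 2.4 and 4.1, this gives

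\begin{theorem}
The embedded minimal Lagrangian submanifolds
\[
L(3,4)\subset\CP^6,\qquad L(3,5)\subset\CP^7,\qquad L(2,n-1)\subset\CP^n\quad(n\ge8)
\]
are strictly $H$-stable, but are not Hamiltonian volume minimizing.
\end{theorem}

\subsection{The case of many factors}

Now let $p_0=q\ge2$ and $p_1=\dots=p_r=2$, so that $N=q+2r$. By Proposition 2.4, $L(q,2,\dots,2)$ is strictly $H$-stable. We fix $r$ and let $q\to\infty$.

Let $h$ be a positive smooth function on $\R/\pi\Z$ with mean value $2$. For large $q$, the equations $t_i=h(\varphi_i)/N$, $1\le i\le r$, define a graph of the form (5). Let $L^h$ be its inverse image. The constant function $h=2$ gives $L(q,2,\dots,2)$. Write $h_i=h(\varphi_i)$. On the graph we have, uniformly as $q\to\infty$,
\[
N\widetilde g=\sum_{i=1}^r\Big(h_i+\frac{\dot h_i^2}{4h_i}\Big)d\varphi_i^2+O(1/N)
\]
and
\[
N^{r/2}V=\Big(1-\frac1N\sum_{i=1}^rh_i\Big)^{(q-1)/2}\prod_{i=1}^r\sqrt{h_i}
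\ \longrightarrow\ \prod_{i=1}^r\sqrt{h_i}\,e^{-h_i/2}.
\]
It follows from Lemma 2.2 that
\begin{equation}
\lim_{q\to\infty}\frac{N^r}{c_G}\Vol(L^h)=I(h)^r,\qquad
I(h)=\int_0^\pi e^{-h/2}\sqrt{h^2+\dot h^2/4}\;d\varphi .
\end{equation}
For the constant function, $I(2)=2\pi/e$.

Next take $h=b_\nu e^{\nu\cos2\varphi}$, where $b_\nu$ is chosen to make the mean value $2$. This function has one maximum and one minimum. Therefore
\[
I(h)\le\int_0^\pi he^{-h/2}\,d\varphi+2\int_0^\infty\frac12e^{-y/2}\,dy=\int_0^\pi he^{-h/2}\,d\varphi+2 .
\]
As $\nu\to\infty$, $h$ tends to $0$ almost everywhere, and the last integral tends to $0$ by bounded convergence. Since $e/\pi<0.9$, we can fix $\nu$ with $I(h)<0.9\,I(2)$. By (17),
\[
\Vol(L^h)<(0.9)^r\Vol(L(q,2,\dots,2))
\]
for all large $q$. As $r$ is arbitrary, we conclude:

\begin{theorem}
For every $\varepsilon>0$ and all sufficiently large $n$, there are a strictly $H$-stable embedded minimal Lagrangian submanifold $L\subset\CP^n$ and a Hamiltonian diffeomorphism $\psi$ such that $\Vol(\psi L)<\varepsilon\Vol(L)$.
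\end{theorem}

\begin{remark}
The set $\{e^{i\varphi}x:x\in S^1\}\subset\C^2$ is unitarily equivalent to a product of two equal circles. Hence $L(q,2,\dots,2)$ is congruent to $L(q,1,\dots,1)$, and $L(2,2)$ is the Clifford torus of $\CP^3$. Here $R(2,2)=\pi/2<2$, so Proposition 4.1 says nothing about that torus. Theorems 4.2 and 4.3 do show that Oh's conjecture cannot be deduced from minimality, homogeneity and strict stability alone.
\end{remark}

\section{$T^{n-1}$-invariant Hamiltonian stable submanifolds}

Let $n\ge3$, and put
\[
k=(2,-2,1,-1,0,\dots,0)\in\Z^N,\qquad y_j(s)=1+k_js\quad(0\le j\le n).
\]
Let $K$ be the connected group of diagonal matrices $(e^{i\theta_j})$ with $k\cdot\theta\in2\pi\Z$. Modulo scalars it is a torus of dimension $n-1$. The equations $N|z_j|^2=y_j(s)$, $|s|\le1/2$, describe a level set of its moment map. The quotient of this level set is a sphere of revolution with two cone points of order two. We take the inverse image of a meridian:
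\begin{equation}
M=\big\{[z]:\ N|z_j|^2=y_j(s)\text{ for all $j$ and some }|s|\le\tfrac12,\ \ z_0^2\,\bar z_1^2\,z_2\,\bar z_3\ge0\big\}.
\end{equation}
For $n=3$ this is a circle bundle over the minimal Lagrangian Klein bottle in $S^2\times S^2$ of Castro and Urbano \cite{CU}, who studied the stability of that surface.

The set $M$ is clearly a smooth submanifold where $|s|<1/2$. Near $s=-1/2$ only $z_0$ can vanish. The last condition in (18) then confines $z_0$ to a real line depending smoothly on the other phases, and $s=(N|z_0|^2-1)/2$. So $M$ is a smooth embedded submanifold there as well. The same holds near $s=1/2$, with $z_1$ in place of $z_0$. The $K$-orbits in $M$ are the level sets of $s$, and all have dimension $n-1$. In particular $M$ is connected.

The part $|s|<1/2$ is the projection of
\[
\Lambda=\Big\{\big(\sqrt{y_j(s)/N}\,e^{i\theta_j}\big)_j:\ |s|<\tfrac12,\ \ k\cdot\theta=0,\ \ \sum\theta_j=0\Big\}\subset S^{2N-1}.
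\]
On $\Lambda$ we have $\sum y_j\,d\theta_j=\sum d\theta_j+s\,d(k\cdot\theta)=0$, so $\Lambda$ is Legendrian. The cone over $\Lambda$ has a tangent basis consisting of two vectors $(a_jz_j)_j$ and $n-1$ vectors $(ia_jz_j)_j$, with real $a_j$. Since $\prod z_j>0$, the form $dz_0\wedge\dots\wedge dz_n$ has constant phase on the cone. By \cite{HL} the cone is minimal. Hence $M$ is a minimal Lagrangian submanifold.

We now decompose functions on $M$ under $K$. The components have the form $u(s)e^{i\ell\cdot\theta}$, where $\ell\in\Z^N$ satisfies $\sum\ell_j=0$ and is taken modulo $\Z k$. We call the class of $\ell$ a \emph{sector}. On each sector the Laplacian is a regular Sturm--Liouville operator
\begin{equation}
u\longmapsto-\frac1V(Vu')'+NE_\ell\,u,\qquad
E_\ell(s)=\min_{\mu\in\R}\sum_j\frac{(\ell_j+\mu k_j)^2}{y_j(s)},
\end{equation}
on the compact interval $M/K$. Here the prime denotes differentiation with respect to arclength, and $V>0$ is the volume of the principal orbits, extended continuously to the ends. The reflections $z_0\mapsto-z_0$ and $z_1\mapsto-z_1$ belong to $K$. So the boundary condition at $s=-1/2$ is Dirichlet if $\ell_0$ is odd and Neumann if $\ell_0$ is even. The condition at $s=1/2$ is determined in the same way by $\ell_1$.

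In the trivial sector, $s=N|z_2|^2-1$ is an eigenfunction with eigenvalue $\kappa$ by Lemma 2.1. It has exactly one zero, so $\kappa$ is the first positive eigenvalue of this sector.

Call a sector a \emph{root sector} if it contains a difference $e_i-e_j$ of two distinct standard basis vectors. Then $z_i\bar z_j$ gives an eigenfunction $u=\sqrt{y_iy_j}$ of (19) with eigenvalue $\kappa$. It has no interior zero, so $\kappa$ is the lowest eigenvalue of a root sector.

For the remaining sectors, write
\[
\ell=(a+b,\ a-b,\ a'+b',\ a'-b',\ v),\qquad v\in\Z^{N-4},\qquad d=b-2b'.
\]
The numbers $a,b$ are both integers or both in $\frac12+\Z$, and the same holds for $a',b'$. The sector is determined by $(a,a',v,d)$. We have
\[
\frac{(a+b)^2}{1+2s}+\frac{(a-b)^2}{1-2s}=2a^2+\frac{2(b-2sa)^2}{1-4s^2},
\]
and a similar identity for the second pair. Minimizing over $\mu$ then gives
\begin{equation}
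E_\ell(s)=2a^2+2a'^2+|v|^2+\frac{2\big(d-2s(a-a')\big)^2}{5-8s^2}.
\end{equation}
If $E_\ell\ge2$ everywhere, all eigenvalues of the sector are at least $\kappa$. So we may assume that $2a^2+2a'^2+|v|^2<2$. Since $2a+2a'+\sum v_j=0$, there are four cases, up to replacing $\ell$ by $-\ell$.

\smallskip
(a) $a=a'=0$ and $v=0$. Here $d\in\Z$. The value $d=0$ is the trivial sector, and $|d|=1,2$ are root sectors. For $|d|\ge3$ we have $E_\ell\ge18/5$.

(b) $a=-a'=\frac12$ and $v=0$. Here $d\in\frac12+\Z$, and $|d|=\frac12,\frac32$ are root sectors. For $|d|\ge\frac52$,
\[
E_\ell\ge1+\frac{2(\frac52-2|s|)^2}{5-8s^2}>2,
\]
because $16s^2-20|s|+\frac{15}2>0$.

(c) $a=\frac12$, $a'=0$ and $|v|=1$. Here $d\in\frac12+\Z$, and $|d|=\frac12$ gives root sectors. For $|d|\ge\frac32$,
\[
E_\ell\ge\frac32+\frac{2(\frac32-|s|)^2}{5-8s^2}>2,
\]
because $3s^2-3|s|+1>0$.

(d) $a=0$, $a'=\frac12$ and $|v|=1$. Here $d\in\Z$, and $|d|=1$ gives root sectors. For $|d|\ge2$ we have $E_\ell\ge\frac32+\frac9{10}>2$. If $d=0$, then $b=2b'$ is odd, so both boundary conditions are Dirichlet. The root sector $e_0-e_1$ has the same boundary conditions, and
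\[
E_{e_0-e_1}=\frac2{5-8s^2}\le\frac23<\frac32\le E_\ell .
\]
So the lowest eigenvalue for $d=0$ exceeds $\kappa$.

\smallskip
Thus $\lambda_1(M)=\kappa$.

Finally, suppose that the Hamiltonian field of $f_A$ is tangent to $M$. Then $f_A$ is constant on $M$. The vectors $e_i-e_j$ and their differences have squared length at most $8$, while $|k|^2=10$. So the functions $z_i\bar z_j$, $i\ne j$, lie in pairwise distinct nontrivial sectors, and $A$ must be diagonal. Therefore the identity component of the stabilizer of $M$ in $PU(N)$ preserves the nonconstant function $s$, and is not transitive on $M$. We have arrived at

\begin{theorem}
For every $n\ge3$, the submanifold $M\subset\CP^n$ defined by \textup{(18)} is an embedded minimal Lagrangian submanifold which is $H$-stable and is not an orbit of any subgroup of $PU(n+1)$.
\end{theorem}

\end{document}
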